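\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\MF}{\mathcal{F}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MB}{\mathcal{B}}
\newcommand{\ME}{\mathcal{E}}
\newcommand{\MS}{\mathcal{S}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\tvd}[2]{D_{\mathsf{TV}}(#1,#2)}
\newcommand{\One}[1]{\mathbf{1}\{#1\}}

\title{Short Proofs of the Query Bounds for\\ Sampling with Test-Time Training}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drawing a sample with the help of imperfect probability estimates is a basic task, both in approximate counting and in language model inference. Golowich, Moitra \& Rohatgi (2026) proved two main theorems about it. For strings of length $n$ and constant-factor estimates of prefix probabilities, $\Omega(n^2/\log^2 n)$ queries are necessary in general. If the target lies in a known class $\MF$, which is their model of test-time training, roughly $n\sqrt{\log|\MF|}$ queries suffice.

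We give short, self-contained proofs of both theorems, with better parameters. The lower bound becomes a direct reduction from deciding the majority of a nearly balanced bit string. The upper bound uses particles that each follow one random hypothesis until it is refuted. Our hard class has size at most $\exp(n^2)$ instead of $\exp(O(n^4))$, and a variant of it shows that the rate $n\sqrt{\log|\MF|}$ is optimal up to logarithmic factors.
\end{abstract}

\tableofcontents

\section{Introduction}
Many sampling algorithms build a string one symbol at a time, guided by estimates of the probability mass beyond each prefix. Classically the estimates come from an approximate counting algorithm. In language model inference they come from a reward model. Golowich, Moitra and Rohatgi \cite{GMR26} recently proved a lower bound and an upper bound on the number of estimates needed. Both proofs are long, and we know of no others. In this paper we replace each by an argument of about two pages.

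\subsection{The framework}
We use the model of \cite{GMR26}. For a finite alphabet $\Sigma$, view $\Sigma^{\le n}$ as a tree with root $\emptyset$ and leaves $\Sigma^n$, and write $w\preceq x$ if $w$ is a prefix of $x$. For a distribution $\eta\in\Delta(\Sigma^n)$ and a node $x$, let $\eta(x)$ be the mass of the leaves below $x$. For $w\preceq x$, let $\eta(x\mid w)=\eta(x)/\eta(w)$.

An algorithm knows a class $\MF\subseteq\Delta(\Sigma^n)$ and a parameter $R\ge1$. It must sample approximately from an unknown $\mu^\star\in\MF$, and it pays only for queries to an oracle $\hat\mu:\Sigma^{\le n}\to\mathbb{R}_{\ge0}$ of the following kind.

\begin{assumption}\label{asm}
Every node $x$ satisfies $\hat\mu(x)/R\le\mu^\star(x)\le R\,\hat\mu(x)$, and every leaf $x$ satisfies $\hat\mu(x)=\mu^\star(x)$.
\end{assumption}
We take $\hat\mu(\emptyset)=1$, as the mass of the root is known. Ruling out members of $\MF$ while sampling is the abstraction of \emph{test-time training} proposed in \cite{GMR26}.

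\subsection{Relation to counting-to-sampling reductions}
When $\MF$ contains all distributions, this is the problem of reducing sampling to approximate counting \cite{JVV86,SJ89}. For constant $R$ and $|\Sigma|$, the random walk of Sinclair and Jerrum \cite{SJ89}, as accelerated by Hayes and Sinclair \cite{HS10}, uses $\tilde O(n^2)$ queries. Particle filters achieve the same bound \cite{ZL26,GCR26}. Hayes and Sinclair asked whether a subquadratic reduction exists, and the lower bound of \cite{GMR26} answers this up to logarithmic factors.

\subsection{Results}
The next two statements are the main theorems of \cite{GMR26}, with improved parameters.

\begin{theorem}[Main lower bound; simplified version of Theorem~\ref{thm:lb}]
For $\Sigma=\{0,1\}$ and $R=4$, sampling to total variation distance $1/8$ requires $\Omega(n^2/\log^2n)$ queries, even for a known class of size $\exp(O(n^2/\log^2n))$.
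\end{theorem}
More generally, for $R=(1+\gamma)^2$ and distance $\gamma/8$, Theorem 4.1 of \cite{GMR26} gives a lower bound of order $\gamma^2n^2/(\log^2 n\cdot\log^2(2/\gamma))$ for a class of size $\exp(O(n^4))$. Theorem~\ref{thm:lb} covers all of these $\gamma$, removes the factor $\log^2(2/\gamma)$, and uses a smaller class.

\begin{theorem}[Main upper bound; simplified version of Theorem~\ref{thm:ub}]
For every finite class $\MF$, one can sample to total variation distance $\delta$ with $n|\Sigma|\sqrt{\log|\MF|}\cdot\mathrm{poly}(R,\log\frac1\delta,\log\log|\MF|)$ queries.
\end{theorem}
The precise bound is that of Theorem 3.2 of \cite{GMR26}, with $R^9$ in place of $R^{12}$.

Our proofs use no lemma of \cite{GMR26}. The outside tools are Azuma's inequality, Pinsker's inequality, the chain rule for KL divergence, and the bound of KL divergence by $\chi^2$-divergence.

\subsection{Discussion \& Future Work}
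\paragraph{Dependence on the size of the class.} For classes of size $S$, the bounds in \cite{GMR26} range from $\tilde\Omega(\sqrt{\log S})$ to $\tilde O(n\sqrt{\log S})$, and the authors ask for the correct rate. Theorem~\ref{thm:size}, which is not needed for the main theorems, shows that the upper bound is the right one. For constant $R$, $|\Sigma|$ and small constant error, it matches Theorem~\ref{thm:ub} within a factor $O(\log^{3/2}n)$ whenever $n^{64}\le S\le\exp(n^2/\log n)$.

\paragraph{What remains.} We do not know how to remove the remaining logarithmic factors. Our algorithm, like the original, enumerates $\MF$ and is efficient only in its use of queries.

\section{Technical Overview}
\subsection{Upper bound}
We keep the outer structure of the algorithm of \cite{GMR26}. Particles move down the tree and leave an unbiased number of offspring. A particle may branch at an internal node only when the set of surviving hypotheses halves, as in the halving algorithm \cite{Lit88}. So there are at most $\log_2|\MF|$ such branchings, and a population of about $\sqrt{\log|\MF|}$ particles absorbs the resulting fluctuations. A rejection step then selects one leaf. The two potentials in our analysis also come from \cite{GMR26}.

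\paragraph{Following one hypothesis.} What we change is the way a particle moves. In \cite{GMR26} it follows the mean of the surviving hypotheses. The mean may be far larger than $\hat\mu$, so the motion is split into stages, with a truncation test and a new mean at each stage. Analyzing this takes a recursively defined family of cuts.

Our particle draws \emph{one} surviving hypothesis at random, as in the Gibbs algorithm of learning theory \cite{HKS94}. It follows that hypothesis, and dies if the oracle refutes it. An unrefuted hypothesis is within a factor $R$ of $\hat\mu$, and until the next halving at least half of the hypotheses are unrefuted. Hence the chance of reaching a node is automatically comparable to its $\hat\mu$-mass, from above and from below. No stages or truncation are needed, and one coin flip at the end makes the offspring unbiased.

\subsection{Lower bound}
We keep the plan of \cite{GMR26}: the target favors one value of the first bit, and this bias builds up over $\Theta(n/\log n)$ short blocks, each carrying very little information. Their instance places a separate random partition at each block-starting node, drawn from a family with limited independence. A switching rule caps the accumulated bias, and secret keys prevent one query from probing many partitions.

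\paragraph{One table, used in every block.} We use a single table of $m^2$ bits, with $m\approx n/\log n$, in which the majority value leads by $2m$. Finding that value takes $\Omega(m^2)$ reads. This is the well-known \emph{gap majority} bound (compare \cite{CEG95}), and we include its proof. If the first bit is $b$, each block has extra weight for every table entry equal to $b$. The two choices of $b$ then give block weights whose ratio is about $1+1/m$. Taking about $m$ blocks raises this ratio to a constant, by the powering device familiar from approximate counting \cite{Sto83}. A constant is large enough for a sample to reveal the majority, and small enough for the oracle to ignore.

\paragraph{Why no keys are needed.} The table affects our oracle only by deciding whether an answer is zero. A query thus asks whether \emph{all} of some listed entries equal $b$, which is a subset query in the sense of \cite{Sto83,RT14}. We can answer it by reading the entries until one differs from $b$. As the table is nearly balanced, this takes $O(1)$ new reads on average.

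\section{Proof of the main upper bound}
\begin{theorem}[Main upper bound]\label{thm:ub}
Let $n\ge1$, $R\ge1$ and $\delta\in(0,1)$, and let $\MF\subseteq\Delta(\Sigma^n)$ be finite with $|\MF|\ge2$. For every $\mu^\star\in\MF$ and $\hat\mu$ satisfying Assumption~\ref{asm}, the output distribution $\hat\nu$ of Algorithm~\ref{alg:main} satisfies $\tvd{\hat\nu}{\mu^\star}\le\delta$. On every execution, the number of queries is
\[
O\left(n\,|\Sigma|\,R^{9}\sqrt{\log|\MF|}\cdot\log\frac2\delta\cdot\log\frac{2R\log_2|\MF|}{\delta}\right).
\]
\end{theorem}
If $|\MF|=1$, no queries are needed. By rounding up, we may assume that $R$ is an integer. Set
\[
M=2R^2,\qquad L=\lceil\log_2|\MF|\rceil,\qquad \Lambda=\ln(8M^2L/\delta),\qquad N=\lceil64R^6\Lambda\sqrt L\,\rceil.
\]
Say that $\eta\in\MF$ \emph{agrees} at a node $x$ if $\hat\mu(x)/R\le\eta(x)\le R\,\hat\mu(x)$. The algorithm works in independent rounds. Within a round it stores all answers, so no query is repeated. It also maintains the set $V$ of members of $\MF$ that agree at every node queried so far in the round. Note that $\mu^\star\in V$ at all times.

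\subsection{Analysis of a single trial}
\begin{algorithm}[ht]
\caption{$\textsc{Trial}(w)$}\label{alg:trial}
\begin{algorithmic}[1]
\Require A node $w$ with $\hat\mu(w)>0$ that is the root or has already been queried.
\State Set $G\gets V$ and $x\gets w$. Draw $\eta$ uniformly from $G$.
\Loop
\State Set $g\gets|V|$. Query all children of $x$, if any, and update $V$.
\If{$x$ is a leaf or $|V|<|G|/2$}
\State Return $x$ with probability $\displaystyle\alpha=\frac{|G|}{2g}\cdot\frac{\hat\mu(x)}{R^2\,\hat\mu(w)\,\eta(x\mid w)}$, and otherwise return $\bot$.
\EndIf
\State If $\eta\notin V$, return $\bot$.
\State Replace $x$ by a child drawn from $\eta(\cdot\mid x)$. \Comment{This is one \emph{move}.}
\EndLoop
\end{algorithmic}
\end{algorithm}

A \emph{cut below $w$} is a set of nodes $x\succeq w$ that meets each path from $w$ to a leaf exactly once.

\begin{lemma}\label{lem:trial}
Fix the state of the algorithm when $\textsc{Trial}(w)$ is called. There is a cut $C$ below $w$ such that:
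\begin{enumerate}
\item[(a)] The trial returns each $x\in C$ with probability $\hat\mu(x)/(M\hat\mu(w))$, and otherwise returns $\bot$.
\item[(b)] The expected number of moves is at most $R^3\sum_{x\in C}(|x|-|w|)\,\mu^\star(x)/\hat\mu(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\succeq w$, let $G_x$ consist of the members of $G$ that agree at every child of every node $u$ with $w\preceq u\prec x$. This set does not depend on the coins of the trial, and $V=G_x$ whenever the trial arrives at $x$. Siblings have the same set. Call $x$ \emph{final} if it is a leaf or its children $x'$ have $|G_{x'}|<|G|/2$. Let $C$ consist of the first final node on each path from $w$ to a leaf. Let $U$ consist of the nodes on these paths from $w$ down to $C$, inclusive.

The trial stays in $U$, and every $x\in U$ has $|G_x|\ge|G|/2$. Given $\eta$, the trial visits $x\in U$ with probability $\One{\eta\in G_x}\,\eta(x\mid w)$. Each $\eta\in G_x$ agrees at both $w$ and $x$, so
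\begin{equation}\label{eq:sandwich}
R^{-2}\,\frac{\hat\mu(x)}{\hat\mu(w)}\le\eta(x\mid w)\le R^2\,\frac{\hat\mu(x)}{\hat\mu(w)}.
\end{equation}
In particular, nodes with $\hat\mu(x)=0$ are never visited, and the lower bound gives $\alpha\le1$. A node $x\in C$ with $\hat\mu(x)>0$ is returned with probability
\[
\frac1{|G|}\sum_{\eta\in G_x}\eta(x\mid w)\cdot\frac{|G|}{2|G_x|}\cdot\frac{\hat\mu(x)}{R^2\,\hat\mu(w)\,\eta(x\mid w)}=\frac{\hat\mu(x)}{M\hat\mu(w)},
\]
which proves (a). By the upper bound in \eqref{eq:sandwich}, a node $u\in U$ is visited with probability at most $R^3\mu^\star(u)/\hat\mu(w)$. The number of moves is the number of visited nodes other than $w$. Writing $\mu^\star(u)$ as the sum of $\mu^\star(x)$ over the $x\in C$ with $x\succeq u$ gives
\[
\sum_{u\in U\setminus\{w\}}\mu^\star(u)=\sum_{x\in C}(|x|-|w|)\,\mu^\star(x),
\]
which proves (b).
\end{proof}

\subsection{Analysis of the sampler}
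\begin{algorithm}[ht]
\caption{The sampler}\label{alg:main}
\begin{algorithmic}[1]
\For{$\lceil4\ln(2/\delta)\rceil$ rounds}
\State Forget all answers and set $V\gets\MF$. Let $\MS$ be the multiset of $N$ copies of the root.
\While{$\MS$ contains a node $w$ that is not a leaf}
\State Remove one copy of $w$ and run $\textsc{Trial}(w)$. If it returns a node $x$, add $M$ copies of $x$.
\State (Abandon the round if its total number of moves is about to exceed $2R^3nN$.)
\EndWhile
\State If $|\MS|\le2N$, then with probability $|\MS|/(2N)$ output a uniform element of $\MS$ and halt.
\EndFor
\State Output an arbitrary leaf.
\end{algorithmic}
\end{algorithm}

Consider one round, run to completion without the abandonment rule. A trial that returns a non-leaf has halved $V$, so there are at most $L$ such trials. Each trial consumes one non-leaf element of $\MS$. Hence there are at most $T:=N+ML$ trials. Let $\MS_t$ be the multiset and $D_t$ the total number of moves after $t$ trials, both held constant once the loop ends. Then $\MS_T$ contains only leaves. Let $\occ(y)$ be the multiplicity of $y$ in $\MS_T$.

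\begin{lemma}\label{lem:round}
Every leaf $y$ satisfies $\E[\occ(y)]=N\mu^\star(y)$. Moreover, the event
\[
\ME=\{|\MS_T|\le2N\text{ and }D_T\le2R^3nN\}
\]
has probability at least $1-2e^{-\Lambda}$.
\end{lemma}
\begin{proof}
For a leaf $y$ with $\mu^\star(y)>0$, let $\Phi^y_t=\sum_{w\in\MS_t,\,w\preceq y}\mu^\star(y)/\hat\mu(w)$. A trial from $w\not\preceq y$ leaves this unchanged. A trial from $w\preceq y$ removes $\mu^\star(y)/\hat\mu(w)$. If $x$ is the unique node of its cut with $x\preceq y$, then by Lemma~\ref{lem:trial}(a) it adds, in expectation,
\[
\frac{\hat\mu(x)}{M\hat\mu(w)}\cdot M\cdot\frac{\mu^\star(y)}{\hat\mu(x)}=\frac{\mu^\star(y)}{\hat\mu(w)}.
\]
So $\Phi^y_t$ is a martingale. It starts at $N\mu^\star(y)$, and it ends at $\occ(y)$ because $\hat\mu(y)=\mu^\star(y)$. Leaves of mass zero are never returned, so the first claim follows.

For the second claim, define
\[
\Phi_t=\sum_y\Phi^y_t=\sum_{w\in\MS_t}\frac{\mu^\star(w)}{\hat\mu(w)},\qquad
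\Psi_t=\frac{D_t}{R^3n}+\sum_{w\in\MS_t}\Big(1-\frac{|w|}n\Big)\frac{\mu^\star(w)}{\hat\mu(w)}.
\]
The process $\Phi_t$ is a martingale. The process $\Psi_t$ is a supermartingale, since by Lemma~\ref{lem:trial} its expected change in a trial from $w$ is at most
\[
\sum_{x\in C}\frac{\mu^\star(x)}{\hat\mu(w)}\Big(\frac{|x|-|w|}n+1-\frac{|x|}n\Big)-\Big(1-\frac{|w|}n\Big)\frac{\mu^\star(w)}{\hat\mu(w)}=0.
\]
Both start at $N$, and they end at $\Phi_T=|\MS_T|$ and $\Psi_T=D_T/(R^3n)$. Both have increments of absolute value at most $MR+1\le B:=4R^3$.

Azuma's inequality says that such a supermartingale rises by $N$ or more after $T$ steps with probability at most $\exp(-N^2/(2TB^2))$. Since $N\ge4B^2\Lambda\sqrt L$, both $N^2\ge4B^2\Lambda N$ and $N^2\ge4B^2\Lambda ML$ hold. Averaging them gives $N^2\ge2B^2\Lambda T$. So each of $\Phi_T,\Psi_T$ exceeds $2N$ with probability at most $e^{-\Lambda}$.
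\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Every node whose children are queried in a round is the root or was reached by a move in that round. So a round makes at most $|\Sigma|(1+2R^3nN)$ queries, which gives the stated bound.

A round outputs the leaf $y$ with probability $p(y)=\E[\occ(y)\mathbf 1_{\ME}]/(2N)$, and $p(y)\le\mu^\star(y)/2$ by Lemma~\ref{lem:round}. Since $|\MS_T|\le MT\le2M^2LN$ always, the round produces an output with probability
\[
s=\sum_yp(y)\ge\frac{N-2M^2LN\cdot2e^{-\Lambda}}{2N}=\frac{1-\delta/2}2\ge\frac14.
\]
Conditioned on some round producing an output, the output has law $p/s$. This law is pointwise at most $\mu^\star/(1-\delta/2)$, so it is within total variation distance $\delta/2$ of $\mu^\star$. All rounds fail with probability at most $(3/4)^{4\ln(2/\delta)}\le\delta/2$.
\end{proof}

\section{Lower bound}
Throughout this section $\Sigma=\{0,1\}$. Call a randomized algorithm a \emph{$\gamma$-sampler for $\MF$} if its output distribution is within total variation distance $\gamma/8$ of $\mu^\star$, for every $\mu^\star\in\MF$ and every $\hat\mu$ satisfying Assumption~\ref{asm} with $R=(1+\gamma)^2$.

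\begin{theorem}[Main lower bound]\label{thm:lb}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all $\gamma\in(0,1]$, there is a class $\MF\subseteq\Delta(\{0,1\}^n)$ with $\log_2|\MF|\le n^2/\log_2^2n$ for which every $\gamma$-sampler needs at least $c\gamma^2n^2/\log^2n$ queries.
\end{theorem}

\subsection{Terminology and setup}
Let $m\ge8$ be a power of two, and put $K=m^2$ and $k=\log_2K$. A \emph{table} is a string $a\in\{0,1\}^K$ whose entries $a_z$ are indexed by \emph{addresses} $z\in\{0,1\}^k$. For $\beta\in\{0,1\}$, let $\MA_\beta$ be the set of tables with exactly $K/2+m$ entries equal to $\beta$. We write $\BP_\beta$ and $\E_\beta$ when $a$ is uniform in $\MA_\beta$.

Set $s_\pm=K+\gamma(K/2\pm m)$. Since $K\le s_-\le s_+\le(1+\gamma)K\le2K$ and $s_+-s_-=2\gamma m$, we have
\[
1+\gamma/m\le s_+/s_-\le1+\gamma.
\]
Let $r$ be the least positive integer for which $\rho:=(s_+/s_-)^r$ is at least $1+\gamma$. Bernoulli's inequality and the minimality of $r$ give
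\begin{equation}\label{eq:rho}
r\le m,\qquad 1+\gamma\le\rho\le(1+\gamma)^2.
\end{equation}

\subsection{The lower bound construction}
Fix $a\in\MA_0\cup\MA_1$. A \emph{block} is an address followed by one more bit. For $b\in\{0,1\}$, give the blocks the weights
\[
\omega_b(z0)=1,\qquad\omega_b(z1)=\gamma\cdot\One{a_z=b}.
\]
Their total weight $s_b$ is $s_+$ if $b$ is the majority value of $a$, and $s_-$ otherwise. On strings consisting of a bit $b$ followed by $r$ blocks, define the distribution
\[
\mu_a(b\,u_1\cdots u_r)=\frac1Z\prod_{i=1}^r\omega_b(u_i),\qquad Z=s_+^r+s_-^r.
\]
Note that $Z$ does not depend on $a$. The oracle $\hat\mu_a$ equals $\mu_a$ at the root and the leaves. Any other node has the form $x=b\,u_1\cdots u_j\,v$, with $0\le j<r$ complete blocks and $0\le|v|\le k$. There we set
\begin{equation}\label{eq:oracle}
\hat\mu_a(x)=\frac1Z\prod_{i=1}^j\omega_b(u_i)\cdot2^{k-|v|}\cdot s_+^{\,r-j-1}.
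\end{equation}

\begin{lemma}\label{lem:instance}
Let $a\in\MA_\beta$.
\begin{enumerate}
\item[(a)] The pair $(\mu_a,\hat\mu_a)$ satisfies Assumption~\ref{asm} with $R=(1+\gamma)^2$.
\item[(b)] Under $\mu_a$, the first bit equals $\beta$ with probability at least $1/2+\gamma/6$.
\item[(c)] For a node $x$ with first bit $b$, the answer $\hat\mu_a(x)$ is a number independent of $a$, times the indicator that $a_z=b$ for every complete block of the form $z1$ in $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The true mass $\mu_a(x)$ is obtained from \eqref{eq:oracle} by two replacements. The factor $2^{k-|v|}$ becomes the total weight of the blocks extending $v$, which multiplies it by a number in $[1,1+\gamma]$. The factor $s_+^{r-j-1}$ becomes $s_b^{r-j-1}$, which multiplies it by a number in $[1/\rho,1]$. With \eqref{eq:rho} this proves (a). The probability in (b) is $\rho/(1+\rho)\ge(1+\gamma)/(2+\gamma)\ge1/2+\gamma/6$. Part (c) is immediate from the definitions.
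\end{proof}

\subsection{Proof of the lower bound}
We first prove the gap majority bound in the form we need.

\begin{lemma}\label{lem:majority}
Let $\MB$ be a randomized algorithm that adaptively reads distinct entries of $a$ and outputs a bit $Y$. Let $\tau$ be the minimum of $K/8$ and the number of entries read.
\begin{enumerate}
\item[(a)] Under either $\BP_\beta$, each of the first $K/8$ reads takes each value with probability at least $1/4$, conditioned on the coins of $\MB$ and the earlier reads.
\item[(b)] $\BP_1(Y=1)-\BP_0(Y=1)\le8\sqrt{\E_1[\tau]/K}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose $t<K/8$ entries have been read. The other entries are in uniformly random order, and each value occurs among them at least $K/2-m-t\ge K/4$ times. This proves (a).

Let $p_\beta$ be the conditional probability under $\BP_\beta$ that the next read is $1$. Then $p_1-p_0=2m/(K-t)\le3/m$. So this read contributes KL divergence at most
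\[
\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le\frac9K\cdot\frac{16}3=\frac{48}K.
\]
Put $\theta=\E_1[\tau]/K\le1/8$. By the chain rule, the law under $\BP_1$ of the coins and the first $\tau$ reads has KL divergence at most $48\theta$ from their law under $\BP_0$. By Pinsker's inequality, these laws are within total variation distance $\sqrt{24\theta}\le5\sqrt\theta$.

Let $Y'=Y$ if $\MB$ reads at most $K/8$ entries, and $Y'=0$ otherwise. Then $Y'\le Y$, and $Y'$ is determined by the coins and the first $\tau$ reads. By Markov's inequality, $\BP_1(Y'\ne Y)\le8\theta\le3\sqrt\theta$. Therefore
\[
\BP_1(Y=1)\le\BP_1(Y'=1)+3\sqrt\theta\le\BP_0(Y=1)+8\sqrt\theta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $m$ be the largest power of two that is at most $n/(4\log_2n)$. The strings in the construction have length $1+r(k+1)\le1+m(2\log_2m+1)\le n$. Pad them with zeros to length $n$, and let the oracle be exact on all added nodes. Lemma~\ref{lem:instance} still holds. Take $\MF=\{\mu_a:a\in\MA_0\cup\MA_1\}$, so that $\log_2|\MF|\le m^2$.

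Let $\Alg$ be a $\gamma$-sampler for $\MF$ that makes at most $q$ queries. Define $\MB$ to run $\Alg$ with the oracle $\hat\mu_a$ and output the first bit $Y$ of the sample. By Lemma~\ref{lem:instance}(a) and (b),
\begin{equation}\label{eq:advantage}
\BP_1(Y=1)-\BP_0(Y=1)\ge2\Big(\frac\gamma6-\frac\gamma8\Big)=\frac\gamma{12}.
\end{equation}
To answer a query with first bit $b$, the algorithm $\MB$ scans the entries listed in Lemma~\ref{lem:instance}(c) in order, reading those it has not read before. It stops at the first entry that differs from $b$.

By Lemma~\ref{lem:majority}(a), each of the first $\tau$ reads stops its scan with conditional probability at least $1/4$. There are at most $q$ scans, so $\E_1[\tau]/4\le q$. Now \eqref{eq:advantage} and Lemma~\ref{lem:majority}(b) give $\gamma/12\le8\sqrt{4q/K}$. That is, $q\ge(\gamma m/192)^2$, and $m>n/(8\log_2n)$ completes the proof.
\end{proof}

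\subsection{An additional lower bound}
For smaller classes we use a smaller table and make each entry expensive to read. We hide it on a branch that leaves a long path at a secret position. Such a hidden branch is used in \cite[Section 4.4]{GMR26} to prove an $\Omega(\min\{S,n\})$ bound.

\begin{theorem}[Size-sensitive lower bound]\label{thm:size}
There is a constant $c>0$ such that, for all sufficiently large $n$, all $\gamma\in(0,1]$ and all $S\ge n^{64}$, there is a class $\MF\subseteq\Delta(\{0,1\}^n)$ with $|\MF|\le S$ for which the number of queries needed by any $\gamma$-sampler is at least
\[
c\,\gamma^2n\cdot\min\left\{\sqrt{\frac{\log S}{\log n}},\ \frac n{\log n}\right\}.
\]
\end{theorem}
\begin{proof}
Let $m\ge8$ be the largest power of two that is at most $\min\{\sqrt{\log S/\log n},\,n/(8\log_2n)\}$, and let $h=\lfloor n/(2m)\rfloor\ge4$. A block is now an address followed by a \emph{tail} of $h$ bits. The strings have length $1+r(k+h)\le n$, and we pad them as before.

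An instance consists of a table $a\in\MA_0\cup\MA_1$ and a map $\iota:\{0,1\}^k\to\{1,\dots,h\}$, so there are at most $(2h)^K\le n^{m^2}\le S$ instances. With $e_i$ the $i$th unit vector, set
\[
\omega_b(z\,0^h)=1,\qquad\omega_b(z\,e_{\iota(z)})=\gamma\cdot\One{a_z=b},
\]
and give all other blocks weight zero. The totals $s_b$ are unchanged, and the distribution is defined as before.

The oracle is again given by \eqref{eq:oracle}, except when the incomplete block $v$ has $|v|>k$. In that case, replace $2^{k-|v|}$ by $1$ if the tail of $v$ is all zeros, and by the exact total weight of the blocks extending $v$ otherwise. The proofs of Lemma~\ref{lem:instance}(a) and (b) still apply.

A query in which some tail contains two ones has answer zero. In any other query, each complete or incomplete block with address $z$ and a one in tail position $i$ makes a \emph{guess} $(z,i)$. Call the guess \emph{right} if $\iota(z)=i$, and \emph{wrong} otherwise. The answer is a known number times the indicator that all guesses are right and have $a_z=b$.

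Given a $\gamma$-sampler $\Alg$ making at most $q$ queries, let $\MB$ draw $\iota$ uniformly, run $\Alg$, and output the first bit. Then \eqref{eq:advantage} holds. To answer a query, $\MB$ examines its guesses in order. It stops at a wrong guess. At a right guess it reads $a_z$, if it has not yet done so, and stops if $a_z\ne b$. So at most $q$ wrong guesses are examined in total.

Fix $a$ and the coins of $\Alg$. Call an examined guess \emph{fresh} if its address has so far received no right guess and fewer than $h/2$ wrong ones. Given the outcomes of all earlier guesses, $\iota(z)$ is then uniform on more than $h/2$ positions. So a fresh guess is right with conditional probability at most $2/h\le1/2$. It follows that in expectation there are at most $2q$ fresh guesses, of which at most $4q/h$ are right.

Each entry read is due either to a right fresh guess or to an address that has received at least $h/2$ wrong guesses. There are at most $2q/h$ such addresses, so $\E_1[\tau]\le6q/h$. Lemma~\ref{lem:majority}(b) and \eqref{eq:advantage} now give $q=\Omega(\gamma^2hm^2)=\Omega(\gamma^2nm)$.
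\end{proof}

\begin{thebibliography}{GMR26}
\bibitem[CEG95]{CEG95} R.~Canetti, G.~Even, and O.~Goldreich. Lower bounds for sampling algorithms for estimating the average. \emph{Information Processing Letters}, 53(1):17--25, 1995.

\bibitem[GCR+26]{GCR26} N.~Golowich, F.~Chen, D.~Rohatgi, R.~Singhal, C.~Domingo-Enrich, D.~J. Foster, and A.~Krishnamurthy. Reject, resample, repeat: Understanding parallel reasoning in language model inference. arXiv:2603.07887, 2026.

\bibitem[GMR26]{GMR26} N.~Golowich, A.~Moitra, and D.~Rohatgi. The power of test-time training for approximate sampling. arXiv:2606.11437, 2026.

\bibitem[HKS94]{HKS94} D.~Haussler, M.~Kearns, and R.~E. Schapire. Bounds on the sample complexity of Bayesian learning using information theory and the VC dimension. \emph{Machine Learning}, 14:83--113, 1994.

\bibitem[HS10]{HS10} T.~P. Hayes and A.~Sinclair. Liftings of tree-structured Markov chains. In \emph{APPROX--RANDOM}, 2010.

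\bibitem[JVV86]{JVV86} M.~Jerrum, L.~Valiant, and V.~Vazirani. Random generation of combinatorial structures from a uniform distribution. \emph{Theoretical Computer Science}, 43:169--188, 1986.

\bibitem[Lit88]{Lit88} N.~Littlestone. Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm. \emph{Machine Learning}, 2:285--318, 1988.

\bibitem[RT14]{RT14} D.~Ron and G.~Tsur. The power of an example: Hidden set size approximation using group queries and conditional sampling. arXiv:1404.5568, 2014.

\bibitem[SJ89]{SJ89} A.~Sinclair and M.~Jerrum. Approximate counting, uniform generation and rapidly mixing Markov chains. \emph{Information and Computation}, 82(1):93--133, 1989.

\bibitem[Sto83]{Sto83} L.~Stockmeyer. The complexity of approximate counting. In \emph{STOC}, 1983.

\bibitem[ZL26]{ZL26} Y.~Zhu and Y.~Lu. On the power of (approximate) reward models for inference-time scaling. arXiv:2602.01381, 2026.
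\end{thebibliography}

\end{document}
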